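\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{{\mathbb R}}
\def\E{\mathsf{E}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{A short proof of a near-quadratic bound on the number of unit-area triangles in convex grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raz, Sharir and Shkredov proved that a grid $A\times B$, with $A,B\subset\R$ convex and of size
$n^{1/2}$, spans $O(n^{37/17}\log^{2/17}n)$ unit-area triangles. We give a short proof, with no case
analysis, of the stronger bound $O(n^2\log^{2/3}n)$. The only result it quotes is the
Szemer\'edi--Trotter theorem. A variant that uses no incidence theorem gives
$O(n^{13/6}\log^{2/3}n)$, which is still stronger than the original bound and needs only one of the
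sets to be convex. Both arguments extend to sets of Szemer\'edi--Trotter type.
\end{abstract}

\section{Introduction}

How many triangles of area $1$ can have their vertices in a set of $n$ points in the plane?
The question goes back to Oppenheim. Successive upper bounds in \cite{EP71,PS92,DST09,AS10} led to
the bound $O(n^{20/9})$ of Raz and Sharir~\cite{RS}.

Raz and Sharir also considered \emph{convex grids}. These are products $A\times B$ of two convex
sets, where $X=\{x_1<\cdots<x_N\}\subset\R$ is \emph{convex} if its gaps $x_{i+1}-x_i$ strictly
increase with $i$. For such grids they obtained the bound $O(n^{31/14})$. The following improvement
is, to our knowledge, the best result so far, and we know of no proof of it other than the original one.

\begin{theorem}[{\bf Raz, Sharir and Shkredov~\cite{RSS}}]\label{old}
If $A,B\subset\R$ are convex and $|A|=|B|=n^{1/2}$, then $A\times B$ spans
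$O(n^{37/17}\log^{2/17}n)$ unit-area triangles.
\end{theorem}

We give a simpler proof, which also lowers the exponent to $2$.

\begin{theorem}\label{main}
If $A,B\subset\R$ are convex and $|A|=|B|=n^{1/2}$, then $A\times B$ spans
$O(n^{2}\log^{2/3}n)$ unit-area triangles.
\end{theorem}

Theorem~\ref{old} is proved in \cite{RSS} for a wider class of sets, which we cover as well.
Write $\delta_{X,Y}(s):=|\{(x,y)\in X\times Y\mid x-y=s\}|$.

\begin{definition}[{\bf Shkredov~\cite{Sh}}]\label{def}
A finite nonempty set $X\subset\R$ is of \emph{Szemer\'edi--Trotter type} (\emph{SzT-type}), with
constant $d(X)$, if for all finite $Y\subset\R$ and all $\tau\ge1$,
\begin{equation}\label{szt}
\bigl|\{s\mid\delta_{X,Y}(s)\ge\tau\}\bigr|\le\frac{d(X)|X||Y|^2}{\tau^3}.
\end{equation}
\end{definition}

This is the case $\alpha=2$ of the definition in \cite{RSS}. Taking $|Y|=\tau=1$ shows that
$d(X)\ge1$. For $A,B$ of SzT-type and of size $n^{1/2}$, Theorem~6 of \cite{RSS} bounds the number
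of unit-area triangles by
\begin{equation}\label{oldgen}
O\left(n^{37/17}\bigl(d(A)^2d(B)\log n\bigr)^{2/17}\right),
\end{equation}
provided that $d(A)\le d(B)\le n^{6/47}d(A)^{42/47}(\log n)^{-13/47}$.

We quote one result without proof.

\begin{theorem}[{\bf Szemer\'edi and Trotter~\cite{ST83}}]\label{ST}
A finite set $P$ of points and a finite set $L$ of lines in $\R^2$ have
$I(P,L)=O(|P|^{2/3}|L|^{2/3}+|P|+|L|)$ incidences.
\end{theorem}

Our general bound holds for arbitrary sets, and is stated in terms of the \emph{third energy}
$$
\E_3(X):=\sum_{s}\delta_{X,X}(s)^3 .
$$

\begin{theorem}\label{gen}
For any $A,B\subset\R$ with $|A|=|B|=n^{1/2}$, the number of unit-area triangles spanned by
$A\times B$ is
$$
O\left(n\,\E_3(A)^{1/3}\,\E_3(B)^{1/3}\right).
$$
If $A$ and $B$ are of SzT-type, this is $O\bigl(n^2(d(A)d(B))^{1/3}\log^{2/3}n\bigr)$, and
\eqref{oldgen} holds with no restriction on $d(A)$ and $d(B)$.
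\end{theorem}

Theorem~\ref{ST} can be avoided at the cost of a larger exponent, which is still below $37/17$.

\begin{theorem}\label{elem}
Let $A,B\subset\R$ with $|A|=|B|=n^{1/2}$, where $B$ is arbitrary. The number of unit-area
triangles spanned by $A\times B$ is $O(n^{13/6}\log^{2/3}n)$ if $A$ is convex, and
$O(n^{13/6}d(A)^{1/3}\log^{2/3}n)$ if $A$ is of SzT-type.
\end{theorem}

This too implies Theorem~\ref{old}. It also implies \eqref{oldgen}, because
$d(A)^{1/3}\le d(A)^{6/17}\le(d(A)^2d(B))^{2/17}$ when $1\le d(A)\le d(B)$.

\paragraph{Relation to earlier work.}
As in \cite{RS,RSS}, we count incidences with multiplicities, where the multiplicity of a triple in
$A$ (or $B$) is the number of its translates in that set. The proof in \cite{RSS} calls a triple rich
or poor according to a threshold, proves three lemmas on rich tuples, treats rich-rich, mixed and
poor-poor triangles by three different arguments, and then optimizes the threshold. Only the trivial
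count is used for the poor triples. Our observation is that the second moment of the multiplicities,
which equals $\E_3$, controls all of them at once: in a convex set the average multiplicity of a triple
is only $O(\log n)$. One planar incidence count, of the kind used in \cite{RSS} for poor-poor
triangles, then covers every triangle. The threshold, the three lemmas and the other cases are not needed.

The ingredients are known, and we include their short proofs. The second moment identity is in
\cite{SV} and is recorded in \cite{RSS}. The bound on $\E_3$ for convex sets is due to Schoen and
Shkredov~\cite{SS11}. We prove it by a form of Garaev's argument~\cite{Gar}, as developed by
Bradshaw, Hanson and Rudnev~\cite{BHR}. The computation in Section~\ref{sec:prf} amounts to a weighted
Szemer\'edi--Trotter bound; see \cite{IKRT} and, for a version with second moments,
\cite[Lemma 3.1]{Mud}. The count of points on lines in Section~\ref{sec:elem} is a form of the
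``lucky pairs'' argument of Solymosi and Tardos~\cite{SoT}.

Section~\ref{sec:energy} contains the facts about $\E_3$. Theorems~\ref{main} and~\ref{gen} are
proved in Section~\ref{sec:prf}. Section~\ref{sec:elem}, which is not needed for them, proves
Theorem~\ref{elem}. Throughout, $N:=n^{1/2}\ge2$ and all implied constants are absolute.

\section{Properties of the third energy}\label{sec:energy}

Let $X\subset\R$ have $N$ elements, and write $\delta:=\delta_{X,X}$. Since $\delta(s)\le\delta(0)=N$
and $\sum_s\delta(s)=N^2$, we have $N^3\le\E_3(X)\le N^4$. For $u=(u_1,u_2)\in\R^2$, define the
\emph{multiplicity}
$$
w_X(u):=\bigl|\{x\in X\mid x+u_1\in X,\ x+u_2\in X\}\bigr|\le N .
$$
It counts the triples $(x,y,z)\in X^3$ with $(y-x,z-x)=u$. Two triples $(x,y,z)$ and $(x',y',z')$
give the same $u$ exactly when $x-x'=y-y'=z-z'$, and this common difference equals $s$ for
$\delta(s)^3$ ordered pairs of triples. Hence
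\begin{equation}\label{moments}
\sum_u w_X(u)=N^3,\qquad \sum_u w_X(u)^2=\E_3(X).
\end{equation}

We also note that if $g_1,\dots,g_m$ are positive numbers with sum at most $2N$, then Jensen's
inequality for the function $g^{-2}$ gives
\begin{equation}\label{jensen}
m^3\le4N^2\sum_{t=1}^m g_t^{-2}.
\end{equation}

\begin{lemma}[{\bf \cite{SS11,RSS}}]\label{E3}
(i) If $X$ is convex, then $\E_3(X)=O(N^3\log N)$.

\noindent
(ii) If $X$ is of SzT-type, then $\E_3(X)=O(d(X)N^3\log N)$.
\end{lemma}

\noindent{\bf Proof.}
(i) Let $X=\{x_1<\cdots<x_N\}$. For $s\in X-X$, list the representations $s=x_{j_t}-x_{i_t}$,
$1\le t\le\delta(s)$, so that $i_t$, and hence also $j_t$, increases with $t$. For $t<\delta(s)$ put
$p_t:=i_{t+1}-i_t\ge1$ and $q_t:=j_{t+1}-j_t\ge1$. The numbers $p_t+q_t$ have sum at most $2N$, so by
\eqref{jensen},
$$
(\delta(s)-1)^3\le4N^2\sum_{t<\delta(s)}(p_t+q_t)^{-2}.
$$
The triple $(i,p,q)=(i_t,p_t,q_t)$ determines $j=j_t$, because
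$$
x_{j+q}-x_j=x_{i+p}-x_i ,
$$
and the left-hand side strictly increases with $j$, by convexity. It therefore determines $s$ and
$t$. There are at most $Ng$ triples with $p+q=g$, so
$$
\sum_{s\in X-X}(\delta(s)-1)^3\le4N^2\sum_{g=2}^{2N}\frac{Ng}{g^2}=O(N^3\log N).
$$
The claim follows, since $r^3\le8(r-1)^3+1$ for integers $r\ge1$, and $|X-X|\le N^2$.

(ii) By \eqref{szt} with $Y=X$, and since $\tau^3-(\tau-1)^3\le3\tau^2$,
$$
\E_3(X)\le\sum_{\tau=1}^N3\tau^2\bigl|\{s\mid\delta(s)\ge\tau\}\bigr|
\le3d(X)N^3\sum_{\tau=1}^N\frac1\tau . \eqno\Box
$$

\section{Proof of Theorems~\ref{main} and~\ref{gen}}\label{sec:prf}

Let $T$ be the number of unit-area triangles spanned by $A\times B$. For an ordered triple of points
$(a_0,b_0),(a_1,b_1),(a_2,b_2)$ of the grid, put $u:=(a_1-a_0,a_2-a_0)$ and $v:=(b_1-b_0,b_2-b_0)$.
The signed area of the triple is $(u_1v_2-u_2v_1)/2$. It equals $1$ exactly when $u\ne0$ and $v$ lies
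on the line
$$
\ell_u:=\{v\in\R^2\mid u_1v_2-u_2v_1=2\}.
$$
Distinct vectors $u$ give distinct lines, since the constant term is fixed and nonzero. Each triangle
has three counterclockwise orderings of its vertices, so
\begin{equation}\label{count}
3T=\sum_{u\ne0}\ \sum_{v\in\ell_u}w_A(u)\,w_B(v).
\end{equation}

For $1\le i,j\le N$ put
$$
L_i:=\{\ell_u\mid u\ne0,\ w_A(u)\ge i\},\qquad P_j:=\{v\mid w_B(v)\ge j\}.
$$
The line $\ell_u$ belongs to exactly $w_A(u)$ of the sets $L_i$, and the point $v$ to exactly $w_B(v)$
of the sets $P_j$. In particular $\sum_i|L_i|\le N^3$ and $\sum_j|P_j|=N^3$. By \eqref{count} and
Theorem~\ref{ST},
\begin{equation}\label{layers}
3T=\sum_{i,j=1}^N I(P_j,L_i)
=O\biggl(\Bigl(\sum_i|L_i|^{2/3}\Bigr)\Bigl(\sum_j|P_j|^{2/3}\Bigr)+N^4\biggr).
\end{equation}

Write $K_X:=\E_3(X)/N^3$, so that $1\le K_X\le N$. The two identities in \eqref{moments} give
$|L_i|\le N^3\min\{1/i,\,K_A/i^2\}$. This bound decreases with $i$, so
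$$
\sum_i|L_i|^{2/3}\le N^2\left(\int_0^{K_A}t^{-2/3}\,dt+K_A^{2/3}\int_{K_A}^\infty t^{-4/3}\,dt\right)
=6N^2K_A^{1/3}.
$$
In the same way, $\sum_j|P_j|^{2/3}\le6N^2K_B^{1/3}$. Substituting in \eqref{layers}, we get
$$
T=O\left(n^2(K_AK_B)^{1/3}\right)=O\left(n\,\E_3(A)^{1/3}\,\E_3(B)^{1/3}\right).
$$
By Lemma~\ref{E3}, $K_X=O(\log n)$ for convex $X$, and $K_X=O(d(X)\log n)$ for $X$ of SzT-type.
This proves Theorem~\ref{main} and the first two bounds in Theorem~\ref{gen}.

To recover \eqref{oldgen}, use $K_A,K_B\le n^{1/2}$ to write
$$
(K_AK_B)^{1/3}=K_A^{5/51}K_B^{11/51}(K_A^2K_B)^{2/17}\le n^{8/51}(K_A^2K_B)^{2/17}.
$$
Thus $T=O\bigl(n^{110/51}(d(A)^2d(B)\log^3n)^{2/17}\bigr)$, which implies \eqref{oldgen} because
$37/17=111/51$. $\hfill\Box$

\section{Proof of Theorem~\ref{elem}}\label{sec:elem}

Here Theorem~\ref{ST} is replaced by a second use of \eqref{jensen}.

\begin{lemma}\label{lines}
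Let $Y\subset\R$ have $N$ elements. For a line $\ell$, put
$m(\ell):=\max\{|\ell\cap(Y\times Y)|-1,\,0\}$. Then $\sum_\ell m(\ell)^3=O(N^4\log N)$, where the
sum is over all lines in the plane.
\end{lemma}

\noindent{\bf Proof.}
Let $Y=\{y_1<\cdots<y_N\}$, and call $|i-i'|+|j-j'|$ the \emph{length} of the pair of points
$(y_i,y_j)$, $(y_{i'},y_{j'})$. Both indices are weakly monotone along a line $\ell$, so the $m(\ell)$
pairs of consecutive grid points on $\ell$ have total length at most $2N$. A pair of distinct points
lies on only one line, and at most $4gN^2$ pairs have length $g$. Summing \eqref{jensen} over all
lines gives
$$
\sum_\ell m(\ell)^3\le4N^2\sum_{g=1}^{2N}\frac{4gN^2}{g^2}=O(N^4\log N). \eqno\Box
$$

By definition, $w_B(v)$ is the number of $b\in B$ for which $v$ lies in the grid
$G_b:=(B-b)\times(B-b)$. Hence \eqref{count} reads
$$
3T=\sum_{b\in B}\ \sum_{u\ne0}w_A(u)\,|\ell_u\cap G_b| .
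$$
(The same slicing is used in \cite{RSS} for the mixed triangles.) Fix $b$, and define $m$ as in
Lemma~\ref{lines}, with $Y=B-b$. Then $|\ell_u\cap G_b|\le1+m(\ell_u)$. By H\"older's inequality, the
inner sum is at most
$$
\sum_u w_A(u)+\Bigl(\sum_u w_A(u)\Bigr)^{1/3}\Bigl(\sum_u w_A(u)^2\Bigr)^{1/3}
\Bigl(\sum_{u\ne0}m(\ell_u)^3\Bigr)^{1/3}.
$$
Since the lines $\ell_u$ are distinct, \eqref{moments} and Lemma~\ref{lines} bound this by
$O\bigl(N^{10/3}(K_A\log N)^{1/3}\bigr)$, where again $K_A=\E_3(A)/N^3$. Summing over $b$ gives
$$
T=O\left(n^{13/6}(K_A\log n)^{1/3}\right),
$$
and Lemma~\ref{E3} completes the proof. $\hfill\Box$

\end{document}
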